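\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\mathrm{osc}}
\renewcommand{\Re}{\mathrm{Re}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title{On the eigenproblem for multifractional processes and their bridges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Second order spectral asymptotics is known for the fractional Brownian motion, its bridge and several related processes. The existing method needs a convolution structure, and the case of variable Hurst exponent has remained open. We treat a class of Gaussian processes whose local spectral density, Hurst exponent included, changes smoothly with time. It contains the multifractional Brownian motions. For every such process and for its bridge we prove that the eigenvalues obey a Bohr--Sommerfeld rule, with an explicit constant term and a power residual, and we approximate the eigenfunctions uniformly on the interval. This yields the exact $L^2$ small ball asymptotics for multifractional Brownian motions and bridges, up to a multiplicative constant.
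\end{abstract}

\section{Introduction}

Let $X=(X_t,t\in[0,1])$ be a centered Gaussian process with $X_0=0$ and continuous covariance function $K$. Its eigenproblem is the equation
\begin{equation}\label{eig}
\int_0^1K(s,t)\varphi(s)ds=\lambda\varphi(t),\qquad t\in[0,1].
\end{equation}
The eigenvalues $\lambda_1\ge\lambda_2\ge\dots$ determine the law of the norm $\|X\|_2$, and the normalized eigenfunctions $\varphi_n$ give the Karhunen--Lo\`eve expansion of $X$. Conditioning the base process $X$ on $X_1=0$ produces the bridge $\widetilde X$, with covariance
\[
\widetilde K(s,t)=K(s,t)-\frac{K(s,1)K(t,1)}{K(1,1)}.
\]
For the Brownian motion and the Brownian bridge, the eigenvalues are
\begin{equation}\label{Bm}
\big(\pi(n-\tfrac12)\big)^{-2}\qquad\text{and}\qquad(\pi n)^{-2}.
\end{equation}

Such formulas are exceptional, and one usually looks for asymptotics as $n\to\infty$. The leading term does not distinguish a process from its bridge, and it determines the small ball probabilities $\P(\|X\|_2\le r)$ only on the logarithmic scale. Finer questions require the constant shift of $n$, such as the $\frac12$ in \eqref{Bm}; see the survey \cite{NP}. When $K$ is the Green function of a differential operator, this shift comes from Sturm--Liouville theory, which has no difficulty with variable coefficients.

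For the fractional Brownian motion (fBm) the leading term was found by Bronski \cite{Br}, and the second term and the eigenfunctions by Chigansky and Kleptsyna \cite{ChK}. Chigansky, Kleptsyna and Marushkevych \cite{ChKM} deduced from this the asymptotics for the fractional Brownian bridge. Further results cover the fractional Ornstein--Uhlenbeck process and the integrated fBm \cite{ChKM1}, the mixed fBm \cite{ChKM2}, general boundary conditions \cite{N19} and, most recently, equations of arbitrary order \cite{ChKNR}. All of them rest on the Laplace transform, which turns a convolution equation on an interval into a Riemann--Hilbert problem.

This reduction is lost when the local structure of the process depends on time. The standard example is the multifractional Brownian motion (mBm) \cite{PLV,BJR}, in which the Hurst exponent is a function $H(t)$. Karol and Nazarov \cite{KN} found the leading term of its eigenvalues and the logarithmic small ball asymptotics. The survey \cite[Section 2]{ChK24} singles out variable Hurst exponent as an open question for the second order theory. Thus one may ask:

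\begin{equation}\label{Q}\tag{Q}
\text{\begin{minipage}{0.8\textwidth}\em
What is the exact asymptotics of the eigenvalues and eigenfunctions of a Gaussian process, and of its bridge, when the regularity of the process changes with time?
\end{minipage}}
\end{equation}

The second term now lies much deeper than for the fBm. Suppose, for instance, that $H$ has a single nondegenerate interior minimum $H_*$. The number of eigenvalues above $\lambda$ is then of order $\lambda^{-1/(2H_*+1)}|\log\lambda|^{-1/2}$, with a series of corrections in powers of $1/|\log\lambda|$. The constant we are looking for is beyond all orders of this series.

This paper answers \eqref{Q} for a class of processes with smoothly varying local spectral density. We show that \eqref{eig} behaves like a Sturm--Liouville problem: the eigenfunctions oscillate with a local frequency, and its integral is quantized, with an explicit contribution from each endpoint.

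\section{The main result}

For $H\in(0,1)$ define
\begin{equation}\label{phases}
\eta_H=\frac{(H-\frac12)(H-\frac32)}{4(H+\frac12)},\qquad
\zeta_H=\eta_H+\frac{H}{H+\frac12}=\frac{2H+3}{8}.
\end{equation}
In this notation the known eigenvalue asymptotics for constant $H$ reads as follows. It will not be used in the proofs.

\begin{thm}[\cite{ChK,ChKM}]\label{known}
Write the eigenvalues as $\sin(\pi H)\Gamma(2H+1)\nu_n^{-2H-1}$. Then $\nu_n=\pi(n-\eta_H-\zeta_H)+O(n^{-1})$ for the fBm, and $\nu_n=\pi(n-2\eta_H)+O(n^{-1})$ for its bridge.
\end{thm}

We consider processes with covariance
\begin{equation}\label{cov}
K(s,t)=\frac1{2\pi}\int_\Real\big\langle k(s,\xi),k(t,\xi)\big\rangle d\xi,
\qquad k(t,\xi)=e^{it\xi}p(t,\xi)+p_0(t,\xi).
\end{equation}
The functions $p$ and $p_0$ take values in a finite dimensional space $\mathbb C^{n_0}$, with the scalar product linear in its first argument. They turn into their complex conjugates when $\xi$ changes sign, and $k(0,\xi)=0$. We assume that $p$ is smooth, that $p_0$ is smooth in $t$, and that the following conditions hold for some $\eps>0$ and $\xi_0\ge1$ and all $i,j\ge0$. Smooth always means $C^\infty$.

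\begin{itemize}
\item[(A1)] There are smooth real functions $H,\sigma,\vartheta$ on $[0,1]$, with $0<H<1$ and $\sigma>0$, and a unit vector $\mathbf u$, such that for $\xi\ge\xi_0$
\[
p(t,\xi)=\sigma(t)e^{i\vartheta(t)}\xi^{-H(t)-1/2}\big(\mathbf u+q(t,\xi)\big),
\qquad|\partial_t^i\partial_\xi^jq|\le C_{ij}\,\xi^{-\eps-j}.
\]
\item[(A2)] $\sup_t\int_0^{\xi_0}|\partial_t^ip_0|^2d\xi<\infty$, and $|\partial_t^i\partial_\xi^jp_0|\le C_{ij}\,\xi^{-1/2-\eps-j}$ for $\xi\ge\xi_0$.
\item[(A3)] A distribution supported in $[0,1]$ which annihilates $k(\cdot,\xi)$ for almost all $\xi$ is supported at the origin.
\end{itemize}

By (A1), near time $t$ the process resembles an fBm with exponent $H(t)$. The term $p_0$ adds a smooth component. Condition (A3) excludes hidden linear constraints on the trajectories. The principal example is the mBm,
\begin{equation}\label{mBm}
k(t,\xi)=(e^{it\xi}-1)\,\sigma(t)e^{i\vartheta(t)\operatorname{sign}\xi}\,|\xi|^{-H(t)-1/2}.
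\end{equation}
Its harmonizable version \cite{BJR} has $\vartheta=0$, and its moving average version \cite{PLV} has $\vartheta=-\frac\pi2(H+\frac12)$; see \cite{ST}. To check (A1) and (A2), take for $p$ the coefficient of $e^{it\xi}$, cut off near $\xi=0$. Condition (A3) holds for all smooth $H,\sigma,\vartheta$ by Lemma \ref{lem-mBm} below.

Call $f(t,\xi)=|p(t,\xi)|^2$ the local spectral density. For small $\lambda>0$, define the local frequency $\nu(t,\lambda)$ as the largest root of the equation $f(t,\nu)=\lambda$, and put
\begin{equation}\label{S}
S(t,\lambda)=\int_0^t\nu(s,\lambda)ds+\vartheta(t)-\vartheta(0).
\end{equation}
For the mBm, $\nu(t,\lambda)=(\sigma(t)^2/\lambda)^{1/(2H(t)+1)}$.

\begin{thm}\label{main}
Under conditions (A1)--(A3) there is $\kappa>0$ such that the following holds as $n\to\infty$.

\medskip\noindent
{\bf 1.} The ordered eigenvalues of $X$ and of its bridge satisfy
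\begin{align}
S(1,\lambda_n)&=\pi\big(n-\eta_{H(0)}-\zeta_{H(1)}\big)+O(n^{-\kappa}),\label{BS}\\
S(1,\widetilde\lambda_n)&=\pi\big(n-\eta_{H(0)}-\eta_{H(1)}\big)+O(n^{-\kappa}).\label{BSb}
\end{align}

\noindent
{\bf 2.} Let $\nu_n(t)=\nu(t,\lambda_n)$ and let $w_n$ be the probability density on $[0,1]$ proportional to $\nu_n(t)/(2H(t)+1)$. Up to a sign, and uniformly over $t\in[0,1]$,
\begin{multline}\label{phin}
\varphi_n(t)=\sqrt{2w_n(t)}\,\Big(\sin\big(S(t,\lambda_n)+\pi\eta_{H(0)}\big)+P_{H(0)}\big(\nu_n(0)t\big)\\
-(-1)^nF_{H(1)}\big(\nu_n(1)(1-t)\big)+O(n^{-\kappa})\Big).
\end{multline}
Here $P_H$ and $F_H$ are the explicit continuous functions defined in \eqref{layers}, both of order $O(x^{-H-3/2})$ at infinity. The eigenfunctions of the bridge satisfy the same formula, with $\widetilde\lambda_n$ in place of $\lambda_n$ and $P_{H(1)}$ in place of $F_{H(1)}$.
\end{thm}

The residual is small enough to give the exact small ball asymptotics.

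\begin{cor}\label{ball}
For the mBm \eqref{mBm} define
\[
W(z)=\int_0^1\frac{(\sigma(t)^2z)^{1/(2H(t)+1)}}{\sin\frac{\pi}{2H(t)+1}}dt,
\qquad
\varrho=\frac12-\eta_{H(0)}-\zeta_{H(1)}-\frac{\vartheta(1)-\vartheta(0)}\pi,
\]
and let $z=z(r)$ solve $W'(z)=r^2$. There is a constant $C\in(0,\infty)$ such that
\[
\P\big(\|X\|_2\le r\big)=\frac{C\,z^{\varrho/2}}{\sqrt{z^2|W''(z)|}}\exp\Big(\frac{zr^2-W(z)}2\Big)\big(1+o(1)\big),\qquad r\to0.
\]
The same holds for the bridge, with $\zeta_{H(1)}$ replaced by $\eta_{H(1)}$ and a different constant.
\end{cor}

\begin{rem}\

\medskip\noindent
{\bf a.} Equations \eqref{BS} and \eqref{BSb} determine the eigenvalues with relative error $O(n^{-1-\kappa})$, which is smaller than their relative spacing. Passing to the bridge shifts $n$ by $H(1)/(H(1)+\frac12)$. The constant found in \cite{ChKM} is therefore universal in our class: it depends only on the regularity at the point of conditioning.

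\medskip\noindent
{\bf b.} The densities $w_n$ concentrate near the minima of $H$. Formula \eqref{phin} keeps its relative accuracy also where $\varphi_n$ is small. This matters, since the constant in \eqref{BS} is produced at the endpoints even when they carry almost none of the mass of $\varphi_n$.

\medskip\noindent
{\bf c.} The two versions of the mBm are known to have different covariances \cite{ST}. With the same $H$ and $\sigma$ they have the same local spectral density, but by \eqref{S} their spectra differ by a shift of $n$ equal to $(H(1)-H(0))/2$.

\medskip\noindent
{\bf d.} The class contains every process with stationary increments whose spectral density is $\sigma^2|\xi|^{-2H-1}(1+q(\xi))$, with $q$ as in (A1). It also contains the fractional Ornstein--Uhlenbeck process started at zero, for which
\[
k(t,\xi)=\sigma(e^{it\xi}-e^{ct})\frac{i\xi}{i\xi-c}|\xi|^{-H-1/2}.
\]
In both cases the distribution in (A3) has constant Fourier transform, so (A3) holds. The class is closed under adding an independent member with a pointwise larger Hurst function, so mixed models are covered too.

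\medskip\noindent
{\bf e.} Condition (A3) cannot be dropped, as the critical rank one perturbations in \cite{N09} show. The exponent $\kappa$ given by the proof is small, and for the fBm the residual in Theorem \ref{known} is better. We assume more smoothness than \cite{KN}, and we do not compute the constant $C$.
\end{rem}

\section{Proof of Theorem \ref{main}}

\subsection{A preview}

Functions on $[0,1]$ are extended by zero. If $h$ has bounded variation, $dh$ is its derivative on $\Real$. This is a measure of zero total mass, possibly with atoms at $0$ and $1$, and $|dh|$ is its total variation. Put
\begin{equation}\label{form}
[g,h]=\iint K(s,t)\,dg(s)dh(t),\qquad
\|h\|_K^2=[h,h]=\frac1{2\pi}\int_\Real\Big|\int_0^1h(t)\partial_tk(t,\xi)dt\Big|^2d\xi.
\end{equation}

Let $\varphi$ be a real eigenfunction of $K$ or $\widetilde K$ with a small eigenvalue $\lambda>0$. As in \cite{ChK,N19}, we pass to a primitive $g\in C^1([0,1])$, with $g'=-\varphi$. Take $g(1)=0$ for the base process and $g(1)=-(K\varphi)(1)/K(1,1)$ for the bridge. In both cases
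\begin{equation}\label{geq}
\int K(s,t)\,dg(s)=\lambda g'(t),\qquad t\in[0,1].
\end{equation}
Each endpoint $e\in\{0,1\}$ is either \emph{pinned}, with $g'(e)=0$, or \emph{free}, with $g(e)=0$. The only free endpoint is $e=1$ for the base process.

The proof has three parts.
\begin{enumerate}
\item Inside the interval, pseudodifferential calculus splits $g$ into a wave of frequency $\nu(t,\lambda)$ and a slowly varying remainder. The remainder is the main difficulty, because $K/\lambda$ is large and nonlocal at low frequencies. We show that its energy is essentially that of a short boundary zone, however many oscillations the interval contains.
\item Near an endpoint the coefficients can then be frozen. A Volterra transform, given by a Wiener--Hopf factor, turns \eqref{geq} into an approximate equation $Y''+Y=0$ and determines the phase of the wave. Half-line problems were used for a similar purpose by Kwa\'snicki \cite{Kw}.
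\item Matching the two phases gives \eqref{BS} and \eqref{BSb} with an unknown integer in place of $n$. It is identified by deforming $X$ into the Brownian motion, in the spirit of the calibration in \cite{ChK}.
\end{enumerate}

The deformation consists of two paths. Let $k^0$ be the kernel \eqref{mBm} with the same $H,\sigma,\vartheta$ as $k$. First follow the kernels $(\sqrt\tau\,k,\sqrt{1-\tau}\,k^0)$, and then the mBm's with parameters $(\tau H+\frac{1-\tau}2,\sigma^\tau,\tau\vartheta)$, with $\tau$ going from $1$ to $0$ each time. After decreasing $\eps$ and increasing $\xi_0$, conditions (A1) and (A2) hold uniformly on this compact family, with $2\eps\le H\le1-2\eps$ and $|q|\le\frac12$. By Lemma \ref{lem-mBm}, every member satisfies (A3). \emph{All estimates below are uniform over the family}, and $x\lesssim y$ means $x\le Cy$ with such a uniform constant.

We write $a=H+\frac12$, $d(t)=t(1-t)$, $\Lambda=\log(1/\lambda)$ and $D=-i\partial$, and we omit $\lambda$ in $\nu$ and $S$. Fix a smooth even function $\chi$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. By (A1), $\xi\partial_\xi\log f=-2a+O(\xi^{-\eps})$, and hence
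\begin{equation}\label{nu}
\lambda\nu^{2a}=\sigma^2\big(1+O(\nu^{-\eps})\big),\qquad
\lambda^{-1/3}\lesssim\nu\lesssim\lambda^{-1},\qquad
|\nu^{(j)}|\lesssim\Lambda^j\nu.
\end{equation}
In particular $\nu(s)\asymp\nu(t)$ for $|s-t|\le1/\Lambda$. We normalize $g$ by
\begin{equation}\label{norm}
\max_{[0,1]}\,(\lambda\nu)^{1/2}\big(|g|+|g'|/\nu\big)=1,
\end{equation}
and note that $(\lambda\nu)^{-1/2}\asymp\nu^H$. Finally, with $N=10/\eps$, introduce the scales
\begin{equation}\label{scales}
\ell=\lambda^{-\kappa},\qquad R_0=\ell^N,\qquad R_1=R_0^N,\qquad R_2=R_1^N,\qquad\kappa=\frac1{3N^4},
\end{equation}
so that $R_2^N=\lambda^{-1/3}\lesssim\nu$.

\subsection{The covariance}

The first lemma uses the approximate inversion of fractional integrals of variable order, an idea which goes back to Samko \cite{Sa}.

\begin{lem}\label{lem-mBm}
The mBm \eqref{mBm} satisfies (A3).
\end{lem}

\begin{proof}
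Let $\Phi$ be a distribution as in (A3). It is continuous on $C^j([0,1])$ for some $j$. The identity $\Phi\big(\sigma e^{i\vartheta}\xi^{-a}(e^{it\xi}-1)\big)=0$ extends analytically from $\xi>0$ to $\xi=-iz$ with $\Re\,z>0$. Thus $\Phi_1=\sigma e^{i\vartheta+i\pi a/2}\Phi$ annihilates $z^{-a(t)}(e^{tz}-1)$. Multiply by $e^{-sz}z^{a(s)-j-2}$, where $0<s\le1$, and integrate over the line $\Re\,z=1$. The integral converges in $C^j$, because $|a(s)-a(t)|<1$. It shows that $\Phi_1$ annihilates
\[
t\mapsto\frac{(t-s)_+^{\,j+1+a(t)-a(s)}}{\Gamma\big(j+2+a(t)-a(s)\big)}.
\]
Here $a(t)-a(s)$ is $x=t-s$ times a smooth function, so this kernel equals $x_+^{j+1}/(j+1)!$ plus terms of order $x^{j+2}\log x$. Integrate it against $u^{(j+2)}(s)$, where $u$ is smooth and vanishes on $[0,\delta]$. After $j+2$ integrations by parts we get $\Phi_1(u+Vu)=0$, where
\[
Vu(t)=\int_0^tV(t,x)u(t-x)dx,\qquad|\partial_t^iV(t,x)|\le C_i\log(2/x).
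\]
On the $C^j$ functions vanishing on $[0,\delta]$, the operator $V$ is a contraction in the norm $\sum_{i\le j}\sup e^{-ct}|u^{(i)}(t)|$ for large $c$. Hence $\Phi_1$ annihilates all such functions, for every $\delta>0$.
\end{proof}

We will use a standard bound, proved by dyadic decomposition. If $|c^{(j)}(\xi)|\lesssim(1+|\xi|)^{r-1-j}\log^i(2+|\xi|)$ for all $j$, then
\begin{equation}\label{FT}
\Big|\int e^{ix\xi}c(\xi)d\xi\Big|\lesssim\big(1+|x|^{-r}\big)\log^{i+1}(3/|x|),\qquad0<|x|\le1.
\end{equation}
One logarithm can be dropped when $r\ge\eps$. If $c$ is supported in $|\xi|\lesssim1/\delta$ with $\delta\le1$, then $|x|$ can be replaced by $\delta+|x|$.

\begin{lem}\label{lem-ker}
Let $K_0(s,t)=\frac1{2\pi}\int e^{i(s-t)\xi}\langle p(s,\xi),p(t,\xi)\rangle d\xi$. Then $K(s,t)=K_0(s,t)+L(s,t)+L(t,s)$, and
\begin{align}
|\partial_s^i\partial_t^jL(s,t)|&\lesssim1+s^{H(0)+\eps-i},\label{Lb}\\
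|\partial_s\partial_t^jK(s,t)|&\lesssim|s-t|^{H(s)+H(t)-1-j}+s^{H(0)+\eps-1}+t^{H(0)+\eps-j},\qquad j\ge1,\ s\ne t.\label{Kb}
\end{align}
If $h_1$ and $h_2$ are supported within distance $\delta$ of an endpoint $e$, then
\begin{equation}\label{freeze}
[h_1,h_2]=\sigma(e)^2\big\langle h_1,|D|^{1-2H(e)}h_2\big\rangle+O\big(\delta^{2H(e)+\eps}|dh_1||dh_2|\big).
\end{equation}
\end{lem}

\begin{proof}
Take $L(s,t)=\frac1{2\pi}\int\langle e^{is\xi}p(s,\xi)+\frac12p_0(s,\xi),p_0(t,\xi)\rangle d\xi$. Bounded frequencies and the term with two factors $p_0$ contribute smooth functions. The remaining amplitude has order $-1-H(s)-\eps$, while that of $K_0$ has order $-1-H(s)-H(t)$. Now differentiate and apply \eqref{FT}. The terms in which the exponential takes all the available derivatives give the powers in \eqref{Lb} and \eqref{Kb}, without logarithms. The other terms are smaller.

The function $k(t,\xi)-e^{it\xi}p(e,\xi)-p_0(e,\xi)$ has norm $O(|t-e|)$ in $L^2(d\xi)$. Together with (A1) this gives, for $s$ and $t$ within distance $\delta$ of $e$,
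\[
\E(X_s-X_t)^2=\frac{\sigma(e)^2}{2\pi}\int|e^{i(s-t)\xi}-1|^2|\xi|^{-2H(e)-1}d\xi+O\big(\delta^{2H(e)+\eps}\big).
\]
Integration against $-\frac12dh_1(s)dh_2(t)$ yields \eqref{freeze}.
\end{proof}

The next lemma says that the norm $\|h\|_K$ controls the local averages of $h$ at every scale. This is where (A3) enters.

\begin{lem}\label{lem-low}
For each $\omega\in C_c^\infty(\Real)$ and all real $h\in C^1([0,1])$,
\[
\big|\big(\omega(\delta D)h\big)(t_0)\big|\lesssim\delta^{-H(t_0)}\|h\|_K,\qquad t_0\in[0,1],\quad0<\delta\le1.
\]
\end{lem}

\begin{proof}
Let $I(t)=\int_{-\infty}^th$. We first prove that
\begin{equation}\label{garding}
\big|\big(\omega(\delta D)h\big)(t_0)\big|\lesssim\delta^{-H(t_0)}\big(\|h\|_K+\|I\|_\infty\big).
\end{equation}
Consider the function
\[
u(t)=\frac1{2\pi}\int\frac{\langle k(t,\xi),p(t_0,\xi)\rangle}{f(t_0,\xi)}\,e^{-it_0\xi}\,\omega(-\delta\xi)\big(1-\chi(\xi/\xi_0)\big)\frac{d\xi}{i\xi}.
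\]
By \eqref{form} and the Cauchy--Schwarz inequality, $|\int_0^1hu'|\lesssim\delta^{-H(t_0)}\|h\|_K$. The two terms of $k$ give $u(t)=U(t,t-t_0)+u_0(t)$, where $\|u_0\|_{C^2}\lesssim\delta^{-H(t_0)}$ by (A2), and by \eqref{FT}
\[
|\partial_s^i\partial_x^jU(s,x)|\lesssim\big(1+(\delta+|x|)^{H(s)-H(t_0)-j}\big)\log^{i+1}(3/\delta).
\]
For $|s-t_0|\le|x|$ the factor $(\delta+|x|)^{H(s)-H(t_0)}$ is bounded. Therefore the function
\[
u_1(t)=\frac d{dt}U(t,t-t_0)-\partial_xU(t_0,t-t_0)
\]
satisfies $\|u_1\|_\infty+\|u_1'\|_1\lesssim\log^4(3/\delta)$ on $[0,1]$. Also, $\partial_xU(t_0,t-t_0)$ differs from the kernel of $\omega(\delta D)$ at $(t_0,t)$ by a function bounded in $C^1$. Integrating all the error terms by parts against $h=I'$ gives \eqref{garding}.

It remains to show that $\|I\|_\infty\lesssim\|h\|_K$. Otherwise there are functions $h_j$, and a convergent sequence of members of our family, with $\|I_j\|_\infty=1$ and $\|h_j\|_{K_j}\to0$. We have $(\chi(\delta D)I_j)'=\chi(\delta D)h_j$ and $\partial_\delta\chi(\delta D)I_j=-i\chi'(\delta D)h_j$. So by \eqref{garding}, on $[0,1]$,
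\[
|(\chi(\delta D)I_j)'|\lesssim\delta^{-1},\qquad|I_j-\chi(\delta D)I_j|\lesssim\delta^{2\eps}.
\]
Thus the $I_j$ are equicontinuous, and a subsequence converges uniformly to a continuous function $I\ne0$, which vanishes for $t\le0$ and is constant for $t\ge1$. By \eqref{form} and Fatou's lemma, $I''$ annihilates the limiting kernel $k(\cdot,\xi)$ for almost all $\xi$. By (A3), $I''=0$ on $(0,\infty)$. This forces $I=0$, a contradiction.
\end{proof}

In particular $\|h\|_K>0$ for $h\ne0$. Hence $K(1,1)>0$, and both $K$ and $\widetilde K$ have infinitely many positive eigenvalues.

\subsection{The interior}

Let $\Op(c)g(t)=\frac1{2\pi}\int e^{it\xi}c(t,\xi)\widehat g(\xi)d\xi$. The class $S^m_{1,\rho}$, $0\le\rho<1$, is defined by the bounds $|\partial_t^i\partial_\xi^jc|\le C_{ij}(1+|\xi|)^{m+\rho i-j}$. We need only the composition theorem \cite[Ch.~2]{Ku}. If $c_1$ and $c_2$ have orders $m_1$ and $m_2$, the symbol of $\Op(c_1)\Op(c_2)$ equals
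\begin{equation}\label{comp}
\sum_{j<n}\frac1{j!}\,\partial_\xi^jc_1\,D_t^jc_2
\end{equation}
up to a remainder in $S_{1,\rho}^{m_1+m_2-n(1-\rho)}$, which depends continuously on $c_1$ and $c_2$. The adjoint of $\Op(c)$ has the analogous expansion $\sum\partial_\xi^jD_t^j\bar c/j!$.

A quantity is called \emph{negligible} if it is $O(\lambda^M)$ for every $M$. The number of terms kept in expansions is allowed to depend on $M$. A symbol bounded in $S^m_{1,\rho}$ and supported in $|\xi|\ge\ell$ is $O(\ell^{-M})$ in $S^{m+M}_{1,\rho}$. So if one of the factors has such support, the remainder in \eqref{comp} is negligible, even after multiplication by a fixed power of $1/\lambda$.

Extend $p$ to all $t\in\Real$, preserving (A1). The operator $\mathcal K=\Op(p)\Op(p)^*$ has kernel $K_0$. For large positive $\xi$ its symbol is
\begin{equation}\label{symb}
f-i\partial_\xi\langle p,\partial_tp\rangle+\dots=f-\tfrac i2\partial_t\partial_\xi f-\vartheta'\partial_\xi f+O\big(f\xi^{-1-\eps}\big),
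\end{equation}
where each derivative in $t$ costs a factor $\log\xi$ and each derivative in $\xi$ a factor $1/\xi$. For negative $\xi$ it is obtained by conjugation. Put $\mathcal A=(\mathcal K-\lambda)D$. By \eqref{geq} and \eqref{Lb},
\begin{equation}\label{Ag}
|\partial_t^j\mathcal Ag(t)|\lesssim\lambda^{-C}d(t)^{-j}\quad\text{on }(0,1),\qquad\|\mathcal Ag\|_{H^{-1}(\Real)}\lesssim\lambda^{-C}.
\end{equation}

On the set $\Omega=\{(t,\xi):d(t)\nu(t)\ge\ell^3,\ d(t)|\xi|\ge\ell\}$ we have $1/d\le\ell^{1/\kappa}\le(d|\xi|)^{1/\kappa}$ and $\Lambda\lesssim\log|\xi|$. Fix $\rho<1$ such that $d^{-1}\log|\xi|\lesssim|\xi|^\rho$ on $\Omega$. We use three terms.
\begin{itemize}
\item A symbol $c$ is \emph{admissible} if it is supported in $\Omega$ and $\lambda^Cc$ is bounded in $S^C_{1,\rho}$ for some $C$.
\item It is \emph{resonant} if it is supported in $\Omega\cap\{\nu/4\le|\xi|\le4\nu\}$ and $|\partial_t^i\partial_\xi^jc|\lesssim(\Lambda/d)^i\nu^{-j}$. Such symbols are admissible.
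\item A function $r$ is \emph{slow} if $|r^{(j)}|\lesssim\lambda^{-C}(\nu/\ell)^j$ for all $j$ on the set $d\nu\ge\ell^3$.
\end{itemize}

\begin{lem}\label{lem-psi}\
\begin{itemize}
\item[(i)] If $c$ is admissible, $\Op(c)\mathcal Ag$ is negligible with all its derivatives.
\item[(ii)] If, in addition, $c=0$ for $\frac23\le|\xi|/\nu\le\frac32$, the same is true of $\Op(c)g$.
\item[(iii)] If $c$ is resonant, then $|\Op(c)g|\lesssim\nu^H$, and $\int r\,\Op(c)g\,dt$ is negligible for every slow $r$.
\end{itemize}
\end{lem}

\begin{proof}
(i) For fixed $t$, split $\mathcal Ag(s)$ by the cutoff $\chi(4(s-t)/d(t))$. In the near part integrate by parts in $s$, and in the far part in $\xi$. By \eqref{Ag}, each integration gains a factor $(d|\xi|)^{-1}\le1/\ell$.

(ii) On the support of $c$ we have $|f-\lambda|\gtrsim f+\lambda$. Hence the symbol $\mathsf a$ of $\mathcal A$ satisfies $|\mathsf a|\gtrsim\lambda$ and $|\partial_t^i\partial_\xi^j\mathsf a|\lesssim|\mathsf a||\xi|^{-j}\log^i|\xi|$ there. By \eqref{comp}, $\Op(c/\mathsf a)\mathcal A=\Op(c+c_1)$ up to a negligible remainder. The symbol $c_1$ is supported where $c$ is, carries the same power of $\lambda$, and has order lower by $1-\rho$. By (i), $\Op(c+c_1)g$ is negligible. Iteration lowers the order indefinitely, which proves the claim since $|\xi|\ge\ell$ on $\Omega$.

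(iii) The kernel of $\Op(c)$ is $O\big(\nu(t)(1+\nu(t)|t-s|)^{-M}\big)$, so the first claim follows from \eqref{nu} and \eqref{norm}. For the second, integrate $\int e^{it\xi}c(t,\xi)r(t)dt$ by parts, gaining $1/\ell$ each time.
\end{proof}

Take a real $b\in C_c^\infty(\frac14,4)$ equal to $1$ on $[\frac12,2]$, and define
\[
\psi=1-\chi(d\nu/\ell^3),\qquad g_+=\Op\big(b(\xi/\nu)\big)g,\qquad g_\osc=2\psi\,\Re\,g_+,\qquad v=g-g_\osc.
\]
Both $g_\osc$ and $g_\osc'/\nu$ have the form $\Op(c)g$ with resonant $c$. We have $\psi=1$ on the set $J=\{d\nu\ge2\ell^3\}$. This set is an interval: it contains $\{d\ge\Lambda^{-2}\}$, and $d\nu$ is monotone on each of the two remaining pieces of $[0,1]$.

\begin{lem}\label{lem-wave}
There is a bounded $Z\in\mathbb C$ such that, uniformly on $J$,
\[
(a\lambda\nu)^{1/2}g_\osc=\Re\big(Ze^{iS}\big)+O(1/\ell),\qquad
(a\lambda/\nu)^{1/2}g_\osc'=\Re\big(iZe^{iS}\big)+O(1/\ell).
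\]
\end{lem}

\begin{proof}
We compute in the region $\nu/8\le\xi\le8\nu$, where derivatives in $t$ and $\xi$ cost $\Lambda$ and $1/\nu$. Write $f-\lambda=(\xi-\nu)f_1$, so that $|f_1|\asymp\lambda/\nu$, and put
\[
A(t)=\nu|f_1(t,\nu)|^{1/2}=(2a\lambda\nu)^{1/2}\big(1+O(\nu^{-\eps})\big),\qquad\mu=\vartheta'+iA'/A=O(\Lambda).
\]
By \eqref{comp} and \eqref{symb}, the symbol of $\mathcal A-\Op(\xi f_1)(D-\nu-\mu)$ equals
\[
\xi\big(-\tfrac i2\partial_t\partial_\xi f-\vartheta'\partial_\xi f+\mu f_1\big)-i\nu'\partial_\xi(\xi f_1)+O(\lambda\nu^{-\eps}).
\]
At $\xi=\nu$ we have $\partial_\xi f=f_1$ and $\partial_t\partial_\xi f=\partial_tf_1-\nu'\partial_\xi f_1$, while
\[
\mu f_1=\vartheta'f_1+i\frac{\nu'}\nu f_1+\frac i2\big(\partial_tf_1+\nu'\partial_\xi f_1\big).
\]
So the explicit terms vanish at $\xi=\nu$, and their sum is $(\xi-\nu)f_2$ with $f_2=O(\lambda\Lambda/\nu)$. In our region, therefore, $\mathcal A$ and $\Op(\xi f_1+f_2)(D-\nu-\mu)$ differ by a symbol of size $\lambda\nu^{-\eps}$.

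Since $|\xi f_1+f_2|\asymp\lambda$, the iteration in Lemma \ref{lem-psi}(ii) gives an operator $\mathcal B$ with $\mathcal B\,\Op(\xi f_1+f_2)=\Op(b(\xi/\nu))$ up to a negligible remainder. Its symbol has size $1/\lambda$ and is supported where $b(\xi/\nu)$ is. The expansion of the commutator of $\Op(b(\xi/\nu))$ with $D-\nu-\mu$ vanishes for $\frac12\le|\xi|/\nu\le2$. Parts (i) and (ii) of Lemma \ref{lem-psi} now show that, up to negligible terms,
\[
\psi\,(D-\nu-\mu)g_+=\nu^{-\eps}\Op(c)g
\]
with a resonant $c$. By part (iii), $(Ae^{-iS}g_+)'=O(\nu^{-\eps})=O(\lambda^{\eps/3})$ on $J$. Both assertions follow, with $Z$ equal to the value of $\sqrt2Ae^{-iS}g_+$ at $t=\frac12$.
\end{proof}

The following estimate is the key step.

\begin{lem}\label{lem-v}
For all $t\in(0,1)$, we have $|v(t)|+d(t)|v'(t)|\lesssim\ell^6d(t)^{-H(t)}$.
\end{lem}

\begin{proof}
By \eqref{norm} and Lemma \ref{lem-psi}(iii),
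\begin{equation}\label{triv}
|v|+|v'|/\nu\lesssim\nu^H.
\end{equation}
This proves the claim outside $J$.

Lemma \ref{lem-psi}(ii) applies to the symbol $\psi\cdot\big(1-b(|\xi|/\nu)-\chi(d(t)\xi/\ell)\big)$. Hence, up to a negligible function with negligible derivatives,
\begin{equation}\label{vlow}
v=\Op\big(\chi(d(t)\xi/\ell)\big)g\quad\text{on }J.
\end{equation}
Fix $t_0\in J$ and let $\delta=d(t_0)/\ell$. By \eqref{vlow}, $v(t_0)$ and $\delta v'(t_0)$ are combinations, with bounded coefficients, of the values $(\omega(\delta D)g)(t_0)$ for $\omega=\chi,\ \xi\chi,\ \xi\chi'$. The kernel of $\omega(\delta D)$ at $(t_0,t)$ is a slow function of $t$. Indeed, $1/\delta\le\nu(t_0)/\ell^2$, and the kernel is negligible for $|t-t_0|>1/\Lambda$. So $g$ may be replaced by $v$ in these values, and Lemma \ref{lem-low} gives
\begin{equation}\label{vJ}
|v|+\frac d\ell|v'|\lesssim\Big(\frac\ell d\Big)^H\big(\|v\|_K+1\big)\quad\text{on }J.
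\end{equation}

To bound $\|v\|_K$, integrate \eqref{geq} against $dv$. The atoms do not contribute to the right hand side, because $g'v=g'g=0$ at both endpoints. We obtain
\begin{equation}\label{energy}
\|v\|_K^2=\lambda\int_0^1(v')^2dt-\int y\,dv,\qquad y(t):=\int K(s,t)g_\osc'(s)ds-\lambda g_\osc'(t).
\end{equation}
By \eqref{Lb}, the functions $s\mapsto\partial_s(L(s,t)+L(t,s))$ are slow, uniformly in $t$. Hence, up to negligible terms, $y=i\mathcal Ag_\osc=\lambda\nu\,\Op(c)g$ with a resonant $c$. Split $v$ by the cutoff $\chi(d\nu/2\ell^3)$. By \eqref{vlow}, the piece supported in $J$ is slow, and its contribution to $\int y\,dv$ is negligible. By \eqref{triv}, the other piece contributes at most a constant times
\[
\int_{\{d\nu\le4\ell^3\}}\lambda\nu^{2H+2}dt\asymp\int_{\{d\nu\le4\ell^3\}}\nu\,dt\lesssim\ell^3.
\]
The same bound holds for the integral of $\lambda(v')^2$ outside $J$. Finally, by \eqref{vJ},
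\[
\lambda\int_J(v')^2dt\lesssim\big(\|v\|_K^2+1\big)\int_J\Big(\frac\ell{d\nu}\Big)^{2H+1}\frac\ell d\,dt\lesssim\frac\Lambda\ell\big(\|v\|_K^2+1\big).
\]
For small $\lambda$ this term is absorbed by the left hand side of \eqref{energy}. Thus $\|v\|_K^2\lesssim\ell^3$, and \eqref{vJ} completes the proof.
\end{proof}

\subsection{The endpoints}

For a constant $H\in[2\eps,1-2\eps]$ define
\[
m(\xi)=\frac{1-\xi^{-2H-1}}{1-\xi^{-2}},\quad\xi>0,\qquad
M(z)=\exp\Big(\frac1\pi\int_0^\infty\frac{z\log m(\xi)}{z^2+\xi^2}d\xi\Big),\quad\Re\,z>0.
\]
By the Poisson formula $|M(i\xi)|^2=m(|\xi|)$. So the symbol of the operator $T=|D|^{1-2H}-D^2$ factors as
\begin{equation}\label{WH}
|\xi|^{1-2H}-\xi^2=(1-\xi^2)M(i\xi)\overline{M(i\xi)}.
\end{equation}

\begin{lem}\label{lem-WH}
The functions $M^{\pm1}-1$ are Laplace transforms of bounded continuous functions $m_\pm$ on $[0,\infty)$, with
\[
m_+(0)=\cot\frac\pi{2H+1},\qquad|m_-^{(j)}(x)|\lesssim x^{-H-1/2-j}\quad(x\ge1).
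\]
Let $\Psi_\beta=\sin(\cdot+\beta)+m_-*\sin(\cdot+\beta)$, the convolution being taken on $[0,\infty)$. Then for $j=0,1$ and $x\ge1$,
\begin{equation}\label{Psi}
\frac{d^j}{dx^j}\Big(\sqrt a\,\Psi_\beta(x)-\sin\big(x+\beta+\tfrac\pi8(2H-1)\big)\Big)=O\big(x^{-H-1/2-j}\big).
\end{equation}
\end{lem}

\begin{proof}
The function $\log m$ is integrable, and $\log M$ is the Laplace transform of the bounded continuous function $\frac1\pi\int_0^\infty\cos(x\xi)\log m(\xi)d\xi$. The exponential series shows that $m_\pm$ exist and are continuous, with $m_+(0)=\frac1\pi\int_0^\infty\log m$. The stated value follows from the identity
\[
\int_0^\infty\log|1-\xi^{-\alpha}|d\xi=\alpha\,\mathrm{p.v.}\!\int_0^\infty\frac{d\xi}{1-\xi^\alpha}=\pi\cot\frac\pi\alpha,\qquad\alpha>1.
\]

In the sector $|\arg\xi|\le\pi/3$, the ratio of $m(\xi)$ to $(\xi^2/(1+\xi^2))^{1/2-H}$ has a bounded analytic logarithm. Rotating the ray of integration, we continue $M$ to the sector $|\arg z|\le3\pi/4$, where
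\[
|M(z)|\asymp|z/(1+z)|^{1/2-H}.
\]
Laplace inversion along the rays $\arg z=\pm3\pi/4$ gives the bounds on $m_-^{(j)}$, and also $m_+(x)=O(x^{H-3/2})$.

The Laplace transform of $\Psi_\beta$ is $(\cos\beta+z\sin\beta)/((1+z^2)M(z))$. The integral over the same rays gives the residual in \eqref{Psi}, and the poles $\pm i$ give $|M(i)|^{-1}\sin(x+\beta-\arg M(i))$. Here $|M(i)|^2=m(1)=a$. Since $m(1/\xi)=\xi^{2H-1}m(\xi)$,
\[
\arg M(i)=\frac1\pi\,\mathrm{p.v.}\!\int_0^\infty\frac{\log m(\xi)}{\xi^2-1}d\xi=\frac{2H-1}\pi\int_0^1\frac{\log\xi}{1-\xi^2}d\xi=-\frac\pi8(2H-1).\qedhere
\]
\end{proof}

The angle $\beta-\frac\pi2+\frac\pi8(2H-1)$ equals $\pi\eta_H$ for $\beta=\frac\pi{2H+1}$ and $\pi\zeta_H$ for $\beta=\pi$. The boundary layers in \eqref{phin} are defined by
\begin{equation}\label{layers}
P_H(x)=-\sqrt a\,\Psi'_{\pi/(2H+1)}(x)-\sin(x+\pi\eta_H),\qquad
F_H(x)=-\sqrt a\,\Psi_\pi'(x)-\sin(x+\pi\zeta_H).
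\end{equation}

Now fix an endpoint $e$, and let $H=H(e)$, $\nu_e=\nu(e)$ and $x=\nu_e|t-e|$. By \emph{rescaling} a function of $t$ we mean multiplying it by $(\lambda\nu_e)^{1/2}$ and viewing it as a function of $x$. Let $G$ be the rescaled $g$. By \eqref{norm}, $G$ and $G'$ are bounded on $[0,2R_2]$.

\begin{lem}\label{lem-end}
Let $\beta=\pi/(2H+1)$ if $e$ is pinned and $\beta=\pi$ if it is free. There is a bounded real $B_e$ such that
\[
\|G-B_e\Psi_\beta\|_{C^1([0,R_0])}\lesssim1/\ell.
\]
\end{lem}

\begin{proof}
Let $Y=G+m_+*G$. Take a real $u\in C_c^\infty(0,R_0)$ with $\|u'\|_1\le1$. We will show that
\begin{equation}\label{weak}
\langle Y,u+u''\rangle=O(R_0^{-4}).
\end{equation}
Put $U=u+m_-*u$, $U_1=\chi(x/R_1)U$ and $G_2=\chi(x/R_2)G$. By Lemma \ref{lem-WH},
\[
|U|\lesssim R_0,\qquad|dU_1|\lesssim R_1,\qquad|U^{(j)}(x)|\lesssim R_0x^{-H-1/2-j}\quad(x\ge2R_0).
\]
We have $\widehat U(\xi)=\widehat u(\xi)/M(i\xi)$, and $G_2+m_+*G_2=Y$ on $[0,R_0]$. So by \eqref{WH},
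\[
\langle Y,u+u''\rangle=\langle G_2,TU\rangle=\langle G_2,TU_1\rangle+\langle G_2,T(U-U_1)\rangle.
\]

\medskip\noindent
1) {\em The first term.} Let $h(t)$ be the function whose rescaling is $U_1$. By \eqref{geq},
\[
[g,h]=\lambda\int_0^1g'h'dt=\langle G_2,D^2U_1\rangle.
\]
By \eqref{freeze} with $\delta=2R_2/\nu_e$, and by \eqref{nu},
\[
[\chi(x/R_2)g,h]=\big\langle G_2,|D|^{1-2H}U_1\big\rangle+O\big(R_2^4\nu_e^{-\eps}\big).
\]
The rest of $[g,h]$ equals $\int_0^1gr\,dt$, where $r(t)=(1-\chi(x/R_2))\int\partial_s\partial_tK(s,t)h(s)ds$. By \eqref{Kb}, $r$ is slow, so the contribution of $g_\osc$ is negligible. Moreover, $|h|\lesssim R_0\nu_e^H$ and $h$ is supported within $2R_1/\nu_e$ of $e$, whence
\[
|r(t)|\lesssim R_1^2\Big(\nu_e^{H-1}|t-e|^{2H-2}+\nu_e^{-\eps}t^{H(0)+\eps-1}\Big)\mathbf 1_{\{|t-e|\ge R_2/\nu_e\}}.
\]
Lemma \ref{lem-v} then gives $\int|vr|\lesssim\ell^6R_1^2(R_2^{H-1}+\nu_e^{-\eps})$. By \eqref{scales} all these errors are $O(R_0^{-4})$, and hence so is $\langle G_2,TU_1\rangle$.

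\medskip\noindent
2) {\em The second term.} Write $U-U_1$ as the sum of the functions $U_R=(\chi(x/2R)-\chi(x/R))U$ over $R=2^iR_1$, $i\ge0$. Each of them is a smooth bump of width $R$ and height $O(R_0R^{-H-1/2})$. Therefore
\[
|\partial_x^jTU_R(x)|\lesssim R_0R^{1/2-H}(R+x)^{2H-2-j},\qquad x>0.
\]
In particular $\chi(x/R_2)T(U-U_1)$ is a slow function of $t$, and $g_\osc$ again contributes a negligible amount. By Lemma \ref{lem-v}, the rescaled $v$ is $O(\ell^6x^{-H})$ on $[0,2R_2]$. Its contribution is at most a constant times
\[
\ell^6R_0\sum_RR^{1/2-H}\int_0^\infty x^{-H}(R+x)^{2H-2}dx\lesssim\ell^6R_0R_1^{-1/2}\lesssim R_0^{-4}.
\]
This proves \eqref{weak}.

\medskip\noindent
3) {\em Solving the equation.} Since $Y\in C^1$, \eqref{weak} means that $Y'(x)+\int_0^xY=Y'(0)+O(R_0^{-4})$ on $[0,R_0]$. By variation of constants,
\[
Y=Y(0)\cos x+Y'(0)\sin x+O(R_0^{-3})\quad\text{in }C^1([0,R_0]).
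\]
The initial values are $Y(0)=G(0)$ and $Y'(0)=G'(0)+G(0)\cot\frac\pi{2H+1}$. For both types of endpoint the main term is therefore $B_e\sin(x+\beta)$. It remains to use $G=Y+m_-*Y$, which costs one more factor $R_0$.
\end{proof}

\subsection{The eigenvalues}

Put $\gamma_0=\eta_{H(0)}$. Put $\gamma_1=\zeta_{H(1)}$ for the base process and $\gamma_1=\eta_{H(1)}$ for the bridge. Suppose that $\nu_e|t-e|\ge R_0/2$ for both endpoints. Then $d\nu\gtrsim R_0$, and Lemma \ref{lem-v} gives $\nu^{-H}(|v|+|v'|/\nu)\lesssim\ell^6R_0^{-2\eps}\le1/\ell$. So at such points, by Lemma \ref{lem-wave},
\begin{equation}\label{bulk}
(a\lambda\nu)^{1/2}g=\Re\big(Ze^{iS}\big)+O(1/\ell),\qquad
(a\lambda/\nu)^{1/2}g'=\Re\big(iZe^{iS}\big)+O(1/\ell).
\end{equation}

For $x=\nu_e|t-e|\le R_0$, the functions $a$ and $\nu$ are constant up to a factor $1+O(1/\ell)$, and $S(t)=S(e)+(-1)^ex+O(1/\ell)$. Comparing \eqref{bulk} with Lemma \ref{lem-end} and \eqref{Psi} for $R_0/2\le x\le R_0$, we get
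\[
\Re\big(Ze^{iS(e)+(-1)^eix}\big)=B_e\cos(x+\pi\gamma_e)+O(1/\ell).
\]
This interval contains a full period, and hence
\[
Z=B_0e^{i\pi\gamma_0}+O(1/\ell),\qquad Ze^{iS(1)}=B_1e^{-i\pi\gamma_1}+O(1/\ell).
\]
Formula \eqref{bulk} and Lemma \ref{lem-end} together cover the whole of $[0,1]$. The normalization \eqref{norm} therefore forces $|Z|+|B_0|+|B_1|\gtrsim1$, and so $|B_0|\gtrsim1$. As $B_0$ and $B_1$ are real, there is an integer $j$ with
\begin{equation}\label{int}
S(1,\lambda)/\pi+\gamma_0+\gamma_1=j+O(\lambda^\kappa),\qquad B_1=(-1)^jB_0+O(\lambda^\kappa).
\end{equation}

This holds for every sufficiently small positive eigenvalue, uniformly along the deformation. The $n$-th eigenvalue is positive, is bounded by $\operatorname{tr}K/n\lesssim1/n$, and changes continuously along the deformation by the min-max principle. For each large $n$, the quantity $S(1,\lambda)/\pi+\gamma_0+\gamma_1$ at this eigenvalue thus changes continuously and stays within $\frac14$ of the integers. Hence $j$ does not change. For the Brownian motion and bridge, $j=n$ by \eqref{Bm}. This proves assertion 1.

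\subsection{The eigenfunctions}

Recall that $\varphi=-g'$. Combining \eqref{bulk}, Lemma \ref{lem-end}, \eqref{layers} and \eqref{int} with $j=n$, we obtain, uniformly on $[0,1]$,
\[
\frac{(a\lambda/\nu)^{1/2}}{B_0}\varphi(t)=\sin\big(S(t)+\pi\gamma_0\big)+P_{H(0)}\big(\nu(0)t\big)-(-1)^nF_{H(1)}\big(\nu(1)(1-t)\big)+O(1/\ell),
\]
with $P$ in place of $F$ for the bridge. Here we used that each layer is $O(1/\ell)$ once its argument exceeds $\ell$.

Square this identity, multiply it by $\nu/a$ and integrate. Integration by parts gives $\int(\nu/a)\cos(2S+2\pi\gamma_0)dt=O(1)$. The zones $\nu_e|t-e|\le\ell$ contribute $O(\ell)$, while $\int\nu\gtrsim\ell^2$. Hence
\[
\frac\lambda{B_0^2}\|\varphi\|_2^2=\frac12\int_0^1\frac\nu a\,dt\,\big(1+O(1/\ell)\big).
\]
Dividing by the norm gives \eqref{phin}, because $1/\ell=\lambda^\kappa\lesssim n^{-\kappa}$. \qed

\section{Proof of Corollary \ref{ball}}

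The argument is the same for the base process and the bridge. Let $y(\lambda)=\frac1\pi\int_0^1\nu(t,\lambda)dt-\varrho+\frac12$. By Theorem \ref{main}, $y(\lambda_n)=n+O(n^{-\kappa})$. Hence the function
\[
\Delta(\lambda)=\#\{n:\lambda_n>\lambda\}-\frac1\pi\int_0^1\nu(t,\lambda)dt+\varrho\,\mathbf 1_{\{\lambda<1\}}
\]
is bounded, and it decays like a power at infinity. For small $\lambda$ it equals $\lfloor y\rfloor-y+\frac12$, except when $y$ is within $O(n^{-\kappa})$ of an integer $n$. The derivative $-\lambda y'(\lambda)$ is an increasing function of $y$, comparable to $y$. So $\int_0^\infty\Delta(\lambda)d\lambda/\lambda$ converges as an improper integral: the periodic part by Dirichlet's test, and the exceptional part because $\sum n^{-1-\kappa}<\infty$.

Summation by parts gives
\[
\mathcal D(z):=\sum_n\log(1+z\lambda_n)=W(z)-\varrho\log(1+z)+\int_0^\infty\Delta(\lambda)\frac{z\lambda}{1+z\lambda}\frac{d\lambda}\lambda.
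\]
By Abel's theorem and the boundedness of $\Delta$, there is a constant $c$ such that, as $z\to\infty$,
\[
\mathcal D=W-\varrho\log z+c+o(1),\qquad z\mathcal D'=zW'+O(1),\qquad z^2\mathcal D''=z^2W''+O(1).
\]
Sytaya's theorem \cite{Sy} (see also \cite{NP}) holds for any summable sequence of positive eigenvalues. It states that
\[
\P(\|X\|_2\le r)\sim\big(\pi z_*^2|\mathcal D''(z_*)|\big)^{-1/2}\exp\Big(\frac{z_*r^2-\mathcal D(z_*)}2\Big),\qquad r\to0,
\]
where $\mathcal D'(z_*)=r^2$. Since $zW'\asymp z^2|W''|\asymp W\to\infty$, we have $z_*/z(r)=1+O(1/W)$. The point $z(r)$ is critical for $zr^2-W(z)$, so replacing $z_*$ by $z(r)$ changes this expression by $O(1/W)$. The claim follows. \qed

\end{document}
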